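\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\per}{\operatorname{per}}
\newcommand{\imm}{\operatorname{imm}}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}

\title{Permanental dominance via products of Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lieb's conjecture for immanants asserts that no normalized immanant of a positive semidefinite $n\times n$ matrix exceeds its permanent. It is known for $n\le 15$ and for matrices of rank at most $3$. We prove it for all $n\le 43$ and, in every order, for all matrices of rank at most $8$. The proof diagonalizes the partial transpose of a product of Jucys--Murphy elements, after restricting it to the span of the vectors in one row of a tableau. No computer certificate is needed. Furthermore, we settle a problem of Pate from 2008 on the permanental cofactors of a positive semidefinite matrix.
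\end{abstract}

\section{Introduction}

Inequalities between generalized matrix functions go back to Schur \cite{Schur}, who showed that the determinant is the smallest of them on positive semidefinite matrices. In 1966, Lieb \cite{Lieb} conjectured that the permanent is the largest. Most work on this conjecture concerns immanants; see the survey \cite{Wanless}. Heyfron \cite{Heyfron} treated hooks. Pate \cite{Pate97,Pate98,Pate99} treated all partitions with at most three parts larger than $2$, those with four such parts of which the middle two are equal, and as a consequence all orders $n\le 13$. Recently, Li \cite{Li} reached $n\le 15$ by means of exact computer certificates. The same paper covers further families with four rows, and partitions whose first row is sufficiently long compared with the number of remaining boxes. In this paper, we reach order $43$ and cover all partitions with at most eight rows.

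Let $\lambda\vdash n$ have $\ell(\lambda)$ parts, let $\chi_\lambda$ be the corresponding character of $S_n$, and let $d_\lambda$ be its degree. The normalized immanant of $A=(a_{ij})$ is
$$\imm_\lambda(A)=\frac1{d_\lambda}\sum_{\sigma\in S_n}\chi_\lambda(\sigma)\prod_{i=1}^n a_{i,\sigma(i)}.$$
Throughout, $A$ is a complex Hermitian positive semidefinite matrix. The conjecture states that
\begin{equation}\label{lieb}
\imm_\lambda(A)\le\per A .
\end{equation}

Our starting point is the analysis of the $k$--star shuffle by Arfaee and Nestoridi \cite{AN}. They use the fact that the sum of the last few Jucys--Murphy elements $J_j=\sum_{i<j}(i,j)$ acts by the contents of a skew shape, and they bound its eigenvalues by finding the extremal shapes. We apply this idea to the product
\begin{equation}\label{omega}
\Omega(u)=\prod_{j=1}^m\frac{u+J_{k+j}}{u+j-1}\in\C[S_{k+m}],\qquad u\in\mathbb R\setminus\{0,-1,\dots,1-m\},
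\end{equation}
acting on tensors. The eigenvalues of $\Omega(u)$ are indexed by strips \emph{added} to a diagram. Our first result expresses its value on a product vector through strips \emph{removed} from the diagram. We write $c(\square)=j-i$ for the content of the box $\square=(i,j)$.

\begin{theorem}\label{T-eig}
Let $W=\C^m$ and let $W_\beta\subseteq W^{\otimes k}$ be an irreducible $U(W)$--module of highest weight $\beta$. Let $\xi\in W_\beta$ and $g\in\Sym^mW$ be unit vectors. There is a probability distribution $(w_Y)$ on the horizontal strips $Y$ of at most $m$ boxes that can be removed from $\beta$, such that for all $u$,
$$\langle\xi\otimes g,\Omega(u)\,\xi\otimes g\rangle=\sum_Yw_Y\eig_u(Y),\qquad
\eig_u(Y)=\frac{\prod_{\square\in Y}\big(u+2m-1+c(\square)\big)}{u(u+1)\cdots(u+|Y|-1)} .$$
\end{theorem}

The value $u=-m$ isolates a single immanant, while a suitable positive integer $u$ gives an average of immanants that are higher in the dominance order. Comparing the two sets of eigenvalues leads to the following maximum principle.

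\begin{theorem}\label{T-row}
Let $\lambda\vdash n$ have $s+1\ge2$ parts, one of which equals $m$. Assume that one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $s\le7$;
\item $m$ is odd and $s\le 8$;
\item $m\le2$, or $m=3$ and $s\le14$, or $m=4$ and $s\le9$;
\item $m\ge8(s-1)$.
\end{enumerate}
Then there are numbers $c_\kappa\ge0$ with sum $1$, indexed by the partitions $\kappa$ that strictly dominate $\lambda$, such that $\imm_\lambda(A)\le\sum_\kappa c_\kappa\imm_\kappa(A)$ for every $A$.
\end{theorem}

Our main result follows by iteration.

\begin{theorem}\label{T-main}
The inequality \eqref{lieb} holds in each of the following cases:
\begin{enumerate}[label=(\alph*),nosep]
\item $n\le43$;
\item $\lambda$ has at most eight parts larger than $2$;
\item $A$ has rank at most $8$, or $n$ is odd and $A$ has rank at most $9$;
\item $\lambda_1\ge8(\ell(\lambda)-2)$.
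\end{enumerate}
\end{theorem}

Splitting a tensor into two blocks, proving an inequality for product vectors and averaging over $S_n$ is Pate's method \cite{Pate97,Pate99}. Li \cite{Li} computed the coefficients of Pate's inequalities from the product \eqref{omega}. The link with entanglement is discussed in \cite{HM}. Partial transposes of permutation operators were studied in \cite{EW}, and the transposed Jucys--Murphy elements belong to the theory of the walled Brauer algebra \cite{BS}.

We add three ingredients. First, $m$ vectors span at most $m$ dimensions, so the partial transpose can be diagonalized in dimension $m$, whereas Pate's contraction inequalities do not see the dimension. Second, we bound the weight of the largest strip (Lemma \ref{L-top}). Third, we show that any row of $\lambda$ may be used, not only the first.

We also study an inequality in which no averaging takes place. Let $A(i|j)$ be $A$ without row $i$ and column $j$. Bapat and Sunder \cite{BapatSunder} conjectured that $\per A$ is the largest eigenvalue of the matrix $(a_{ij}\per A(i|j))$, and Drury \cite{Drury} disproved this. Pate \cite{Pate08} asked for a proof of the following consequence, which is listed as open in \cite{Wanless}. It concerns the vector $(1,-1,0,\dots,0)$, the Jucys--Murphy eigenvector of the tableau of shape $(n-1,1)$ with $2$ in the second row.

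\begin{theorem}\label{T-pate}
For every $n\ge2$ and every $A$,
$$a_{11}\per A(1|1)-a_{12}\per A(1|2)-a_{21}\per A(2|1)+a_{22}\per A(2|2)\le2\per A.$$
\end{theorem}

We do not prove \eqref{lieb} in full. The restrictions in Theorem \ref{T-row} arise because $\eig_s(Y)$ decreases as the number of rows grows. At order $44$, that theorem reduces the conjecture to the single partition $(4^{11})$. We also do not address Lieb's conjecture for proper subgroups of $S_n$, for which see \cite{Zeng}.

Section \ref{prel} collects the representation theory that we use. Theorem \ref{T-eig} is proved in Section \ref{eigen}, and the eigenvalues are compared in Section \ref{bound}. Theorems \ref{T-row} and \ref{T-main} are proved in Section \ref{upper}. Section \ref{cof} contains the proof of Theorem \ref{T-pate}, which is elementary and independent of the rest.

\section{Preliminaries}\label{prel}

\subsection{The symmetric group}

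We write $\lambda'_j$ for the length of column $j$ of $\lambda$. We say that $\kappa$ dominates $\lambda$, written $\kappa\trianglerighteq\lambda$, if $\kappa_1+\dots+\kappa_i\ge\lambda_1+\dots+\lambda_i$ for all $i$. In that case $\ell(\kappa)\le\ell(\lambda)$ and $\kappa_1\ge\lambda_1$.

A horizontal strip is a skew shape with at most one box in each column. Suppose that $\lambda$ arises from $\nu$ by inserting a row of length $m$. Then $\lambda/\nu$ has one box in each of the first $m$ columns. Comparing column lengths, we see that
\begin{equation}\label{lowest}
\kappa\trianglerighteq\lambda\quad\text{whenever $\kappa/\nu$ is a horizontal strip of $m$ boxes.}
\end{equation}

Let $P_\kappa$ be the central idempotent of a partition $\kappa$.

\begin{lemma}[Jucys \cite{Jucys}, Murphy \cite{Murphy}]\label{L-JM}
The elements $J_j$ commute. The irreducible representation of shape $\kappa$ has a basis indexed by standard tableaux, on which $J_j$ acts by the content of the box containing $j$. For $\mu\vdash k$, the idempotent $P_\mu\in\C[S_k]$ projects onto the span of the tableaux in which $1,\dots,k$ fill $\mu$.
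\end{lemma}

\subsection{The unitary group}

Let $H$ be a Hilbert space of dimension $d$, with matrix units $e_{ab}$. We write $E_{ab}$ for the action of $e_{ab}$ on a unitary $U(H)$--module, so that $E_{ab}^*=E_{ba}$. Let $V_\beta$ be the irreducible module of highest weight $\beta_1\ge\dots\ge\beta_d$. When the space is called $W$, we write $W_\beta$ instead. The dual module is $\overline H$; on it, $E_{ab}$ acts as $-e_{ba}$. We regard $\Sym^mH$ as a subspace of $H^{\otimes m}$. The following facts can be found in \cite{FH}.

\begin{enumerate}[label=(F\arabic*)]
\item (Schur--Weyl duality.) $P_\kappa H^{\otimes n}$ is the tensor product of $V_\kappa$ with the irreducible $S_n$--module of shape $\kappa$. It is zero if $\ell(\kappa)>d$.
\item (Pieri rules.) $V_\beta\otimes\Sym^mH$ is the sum of the $V_\kappa$ such that $\kappa/\beta$ is a horizontal strip of $m$ boxes. Similarly, $V_\beta\otimes\Sym^m\overline H$ is the sum of the $V_\gamma$ with $\gamma\in\mathbb Z^d$, $\beta_1\ge\gamma_1\ge\beta_2\ge\dots\ge\beta_d\ge\gamma_d$ and $\sum_i(\beta_i-\gamma_i)=m$. Both sums are multiplicity free.
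\item The product of the highest weight vectors generates the unique copy of $V_{\mu+\rho}$ in $V_\mu\otimes V_\rho$. The highest weight of every constituent is dominated by $\mu+\rho$.
\item If $\mu$ is a partition and $W\subseteq H$, then the restriction of $V_\mu$ to $U(W)$ is an orthogonal sum of modules $W_\beta$ with $\beta\subseteq\mu$.
\item The Casimir operator $\sum_{a,b}E_{ab}E_{ba}$ acts on $V_\beta$ by $\sum_i\beta_i(\beta_i+d+1-2i)$.
\item For a partition $\beta$, we have $\dim V_\beta=\prod_{\square\in\beta}(d+c(\square))/h(\square)$, where $h$ is the hook length.
\end{enumerate}

\subsection{Immanants}

Write $a_{ij}=\langle v_i,v_j\rangle$ with $v_i\in\C^n$, and let $v=v_1\otimes\dots\otimes v_n$. Expanding $P_\kappa$ gives
\begin{equation}\label{norm}
\|P_\kappa v\|^2=\frac{d_\kappa^2}{n!}\imm_\kappa(A).
\end{equation}
In particular, $\imm_\kappa(A)=0$ if $\ell(\kappa)$ exceeds the rank of $A$. The average of the conjugates of $x\in\C[S_n]$ is $\sum_\kappa\chi_\kappa(x)P_\kappa/d_\kappa$. Therefore,
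\begin{equation}\label{avg}
\sum_{\pi\in S_n}\langle\pi v,x\,\pi v\rangle=\sum_{\kappa\vdash n}d_\kappa\chi_\kappa(x)\imm_\kappa(A).
\end{equation}

\begin{lemma}[Lieb \cite{Lieb}]\label{L-block}
Let $A_T$ be the principal submatrix indexed by $T\subseteq[n]$. Then $\per A_T\cdot\per A_{T^c}\le\per A$.
\end{lemma}

\section{The eigenvalues}\label{eigen}

In this section, we prove Theorem \ref{T-eig}. Let $M$ be a unitary $U(H)$--module. On $M\otimes H^{\otimes m}$, define
$$X_j=\sum_{a,b}E_{ab}\otimes e_{ba}^{(j)},$$
where $e^{(j)}_{ba}$ acts on the $j$-th copy of $H$. For $M=H^{\otimes k}$ we have
\begin{equation}\label{JX}
J_{k+j}=X_j+\sum_{i<j}\tau_{ij},
\end{equation}
where $\tau_{ij}$ exchanges the $i$-th and $j$-th of the last $m$ factors. Hence $\Omega(u)$ acts on $V_\mu\otimes H^{\otimes m}$, independently of how $V_\mu$ is embedded in $H^{\otimes k}$.

\begin{lemma}\label{L-add}
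On the constituent $V_\kappa$ of $V_\mu\otimes\Sym^mH$, the operator $\Omega(u)$ acts by the scalar
$$\frac{\prod_{\square\in\kappa/\mu}(u+c(\square))}{u(u+1)\cdots(u+m-1)}.$$
If $s=\ell(\mu)\ge1$, this scalar is nonnegative at $u=s$. If $\mu_1\le m$, it vanishes at $u=-m$ unless $\kappa=(m,\mu_1,\mu_2,\dots)$.
\end{lemma}

\begin{proof}
The constituent lies in the range of $P_\kappa P_\mu$, so the formula follows from Lemma \ref{L-JM}. The boxes of $\kappa/\mu$ lie in the first $s+1$ rows, so their contents are at least $-s$. If $\mu_1\le m$, then $\kappa/\mu$ either contains the box $(1,m+1)$, whose content is $m$, or has one box in each of the first $m$ columns.
\end{proof}

For $\xi\in M$ and $g\in\Sym^mH$, put
$$F(u)=\langle\xi\otimes g,\Omega(u)\,\xi\otimes g\rangle .$$

\begin{lemma}\label{L-restrict}
We have
\begin{equation}\label{ordered}
\prod_{j=1}^m(u+J_{k+j})\,\xi\otimes g=(u+X_1)(u+1+X_2)\cdots(u+m-1+X_m)\,\xi\otimes g .
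\end{equation}
If $g\in\Sym^mW$ for a subspace $W\subseteq H$, then $F(u)$ can be computed with $W$ in place of $H$, regarding $M$ as a $U(W)$--module. Moreover, $F(u)$ is then additive over the components of $\xi$ in an orthogonal decomposition of $M$ into $U(W)$--modules.
\end{lemma}

\begin{proof}
Apply the commuting factors on the left of \eqref{ordered} in the order $j=m,m-1,\dots,1$. When the $j$-th factor is applied, the vector is still symmetric in the first $j$ copies of $H$. Thus the sum of transpositions in \eqref{JX} acts as $j-1$, which proves \eqref{ordered}.

Choose an orthonormal basis of $H$ that extends one of $W$. By \eqref{ordered}, $F(u)$ is a linear combination of terms
\begin{equation}\label{terms}
\langle\xi,E_{a_1b_1}\cdots E_{a_tb_t}\xi\rangle\,\langle g,e^{(j_1)}_{b_1a_1}\cdots e^{(j_t)}_{b_ta_t}g\rangle,\qquad j_1<\dots<j_t .
\end{equation}
Each copy of $H$ is acted on at most once. Hence such a term vanishes unless all of its indices belong to the basis of $W$. Both remaining claims follow.
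\end{proof}

\begin{proof}[Proof of Theorem \ref{T-eig}]
Let $\bar g\in\Sym^m\overline W$ be the coordinatewise conjugate of $g$, and let $\psi=\xi\otimes\bar g$. On $W_\beta\otimes\overline W^{\otimes m}$, consider the self-adjoint operators
$$\bar X_j=-\sum_{a,b}E_{ab}\otimes e_{ab}^{(j)},\qquad\bar J_j=\bar X_j+\sum_{i<j}\tau_{ij}.$$
The second factor in \eqref{terms} is unchanged if we conjugate $g$ and transpose the matrix units. Therefore,
$$u(u+1)\cdots(u+m-1)\,F(u)=\langle\psi,(u-\bar X_1)(u+1-\bar X_2)\cdots(u+m-1-\bar X_m)\psi\rangle .$$
This number is real, so we may replace the operator by its adjoint. Since $\bar g$ is symmetric, we may then reverse the labels of the $m$ factors. The argument that gave \eqref{ordered} now yields
\begin{align}
u(u+1)\cdots(u+m-1)\,F(u)&=\langle\psi,(u+m-1-\bar X_1)(u+m-2-\bar X_2)\cdots(u-\bar X_m)\psi\rangle\notag\\
&=\Big\langle\psi,\prod_{j=1}^m(u+m-1-\bar J_j)\,\psi\Big\rangle.\label{transposed}
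\end{align}

Let $C_j$ be the Casimir operator of $U(W)$ on $W_\beta\otimes\overline W^{\otimes j}$. The Casimir operator acts on $\overline W$ by $m$, so $\bar J_j=\frac12(C_j-C_{j-1}-m)$. Thus the $\bar J_j$ commute, and they are diagonalized by decomposing the tensor product one factor at a time. At each step, one coordinate of the highest weight drops by one. If the $i$-th coordinate drops from $t$ to $t-1$ at step $j$, then (F5) shows that $\bar J_j$ acts by $-(m+t-i)$. Hence the product in \eqref{transposed} acts on the constituent $W_\gamma$ of $W_\beta\otimes\Sym^m\overline W$ by
$$\prod_{i=1}^m\ \prod_{\gamma_i<t\le\beta_i}(u+2m-1+t-i).$$

By (F2), the pairs $(i,t)$ with $t\ge1$ form a horizontal strip $Y$ that can be removed from $\beta$, and $Y$ determines $\gamma$. The other pairs have $i=m$ and $t=0,-1,\dots,1-m+|Y|$. They contribute $(u+m-1)\cdots(u+|Y|)$, which cancels against the left side of \eqref{transposed}. The theorem follows, with $w_Y$ the squared norm of the projection of $\psi$ onto $W_\gamma$.
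\end{proof}

\begin{example}
Let $m=2$, $\beta=(2)$ and $\xi=g=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. Lemma \ref{L-add} and Theorem \ref{T-eig} give, respectively,
$$u(u+1)F(u)=\tfrac23(u+2)(u+3)+\tfrac13(u-1)u=\tfrac23u(u+1)+\tfrac13(u+3)(u+4).$$
\end{example}

\section{Bounding the eigenvalues}\label{bound}

\begin{definition}
A pair $(m,s)$ of positive integers is \emph{admissible} if $F(-m)\le F(s)$ for all $\beta,\xi,g$ as in Theorem \ref{T-eig} with $\beta_1\le m$.
\end{definition}

The goal of this section is to show that the pairs listed in Theorem \ref{T-row} are admissible. Assume that $\beta_1\le m$. For a strip $Y$ with $L$ boxes, let $y_1>\dots>y_L$ be the numbers $m+c(\square)$, $\square\in Y$. Since $\beta$ fits in an $m\times m$ square,
\begin{equation}\label{range}
1\le y_i\le2m-i .
\end{equation}
We have $\eig_s(Y)=K$ and $\eig_{-m}(Y)=(-1)^LD$, where
$$K=\prod_{i=1}^L\frac{s+m-1+y_i}{s+i-1},\qquad D=\prod_{i=1}^L\frac{y_i-1}{m+1-i}.$$
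The number $K$ is at least $1$ and is nonincreasing in $s$. So if $(m,s)$ is admissible, then so is $(m,s')$ for $1\le s'\le s$.

\subsection{The extremal strips}

The ratio $D/K$ increases with each $y_i$. By \eqref{range}, it is largest when $Y$ lies at the right end of a first row of length $m$. That is,
\begin{equation}\label{R}
\frac DK\le R_L(m,s):=r_1\cdots r_L,\qquad r_i=\frac{(2m-1-i)(s+i-1)}{(m+1-i)(3m+s-1-i)} .
\end{equation}
For $m\ge2$ the $r_i$ increase with $i$. Therefore,
\begin{equation}\label{convex}
R_L\le\max(R_a,R_b)\qquad\text{for }0\le a\le L\le b\le m .
\end{equation}
Strips with $L$ odd satisfy $\eig_{-m}(Y)\le0$, and $R_0=1$. Hence $(m,s)$ is admissible if $R_m\le1$. For odd $m$, it is enough that $R_{m-1}\le1$.

\begin{lemma}\label{L-easy}
If $m\le2$, then $F(-m)\le1$, and $(m,s)$ is admissible for all $s$. The following pairs are also admissible: $(3,14)$; $(m,8)$ for odd $m$; $(m,7)$ for $m\ge15$; and $(m,s)$ for $m\ge8(s-1)$ and $s\ge2$.
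\end{lemma}

\begin{proof}
If $m\le2$, then \eqref{range} gives $D\le1$. Next, $R_2(3,14)=\frac{4\cdot3}{3\cdot2}\cdot\frac{14\cdot15}{21\cdot20}=1$. In general,
$$R_m(m,s)=\binom{2m-2}m\binom{m+s-1}m\Big/\binom{3m+s-2}m\le\Big(\frac23\Big)^m\binom{m+s-1}{s-1}.$$
If $1\le s-1\le m/8$, the last binomial coefficient is at most $(9e)^{m/8}<(3/2)^m$, so $R_m\le1$.

Now put $\rho_m=R_m(m,7)$. Its values, rounded up, are as follows.
\begin{center}
\begin{tabular}{c|ccccccccccc}
$m$&5&6&7&8&9&10&11&12&13&14&15\\\hline
$\rho_m$&1.67&1.93&2.07&2.11&2.05&1.91&1.73&1.52&1.31&1.10&0.91
\end{tabular}
\end{center}
Moreover,
$$\frac{\rho_m}{\rho_{m+1}}=\frac{3m+6}{2m+6}\cdot\frac{3m+7}{2m+7}\cdot\frac{3m+8}{m+7}\cdot\frac{m^2-1}{2m(2m-1)} .$$
The last factor is at least $1/4$. The first three increase with $m$, and their product exceeds $4$ at $m=15$. Thus $\rho_m<1$ for $m\ge15$, and $\rho_m\le2.11$ for all $m\ge5$. Finally, for $m\ge5$,
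$$R_{m-1}(m,8)=\frac{\rho_m}7\cdot\frac{2m+6}{3m+6}\cdot\frac{2m+7}{m-1}\le2.11\cdot\frac{68}{147}<1 .$$
This handles odd $m\ge5$, and $m=1,3$ were treated above.
\end{proof}

\subsection{The weight of the full strip}

It remains to treat $(4,9)$ and $(m,7)$ for $m=6,8,10,12,14$. In these cases, the only obstruction is a strip with $L=m$. Such a strip exists only if $\beta_1=m$, and it then consists of the bottom box of every column. We call it the \emph{full strip} and denote its weight by $w_*$. Its numbers $y_i$ are the numbers $m+j-\beta'_j$, $1\le j\le m$. We will show that $w_*$ is small compared with the weights of the other nonempty strips.

Let $\phi=\lim_{u\to\infty}u(F(u)-1)$. By \eqref{ordered} and Theorem \ref{T-eig},
\begin{equation}\label{phi}
\phi=\sum_{j=1}^m\langle\xi\otimes g,X_j\,\xi\otimes g\rangle=\sum_Yw_YN(Y),\qquad N(Y)=\sum_{i=1}^L(m+y_i-i).
\end{equation}

Let $\beta$ be a partition with $p$ columns and at most $m$ rows, and let $\gamma=(\beta_2,\beta_3,\dots)$. Using (F3), we realize
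$$W_\beta\subseteq\bigotimes_{j=1}^p\Lambda^{\beta_j'}W,\qquad W_\gamma\subseteq\bigotimes_{j=1}^p\Lambda^{\beta_j'-1}W,$$
where a wedge product of orthonormal vectors has norm $1$. For $f=f_1\otimes\dots\otimes f_p$, put
$$B(f)(\eta_1\otimes\dots\otimes\eta_p)=(f_1\wedge\eta_1)\otimes\dots\otimes(f_p\wedge\eta_p),$$
and extend linearly to all $f\in W^{\otimes p}$. Let $h_j=p-j+\beta'_j$ be the hook lengths in the first row of $\beta$.

\begin{lemma}\label{L-wedge}
Let $\eta\in W_\gamma$ and $f\in\Sym^pW$ be unit vectors, and let $\mathcal E$ be an orthonormal basis of $\Sym^pW$. Then $B(f)\eta\in W_\beta$, and
$$\sum_{e\in\mathcal E}\|B(e)\eta\|^2=\frac1{p!}\prod_{j=1}^p(m+j-\beta_j'),\qquad\|B(f)\eta\|^2\le\frac1{p!}\prod_{j=1}^ph_j .$$
\end{lemma}

\begin{proof}
The map $\mathcal B:\eta\otimes f\mapsto B(f)\eta$ on $W_\gamma\otimes\Sym^pW$ is equivariant. The constituents of its domain dominate $\beta$, by \eqref{lowest}. Those of $\bigotimes_j\Lambda^{\beta'_j}W$ are dominated by $\beta$, by (F3). Hence $\mathcal B$ maps into $W_\beta$, and $\mathcal B^*\mathcal B$ is a scalar $\omega$ times the projection onto the constituent of highest weight $\beta$.

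The operator $\sum_eB(e)^*B(e)$ on $W_\gamma$ is invariant, so it is a scalar $b$. We evaluate $b$ at the highest weight vector $\eta=\bigotimes_j(e_1\wedge\dots\wedge e_{\beta'_j-1})$. Let $Q_j$ be the projection onto the span of the $e_a$ with $a\ge\beta'_j$. Then $\|B(f)\eta\|^2=\langle f,(Q_1\otimes\dots\otimes Q_p)f\rangle$, and so
$$b=\frac1{p!}\sum_{\sigma\in S_p}\tr\big(\sigma\,(Q_1\otimes\dots\otimes Q_p)\big).$$
Since $Q_1\le\dots\le Q_p$, each cycle of $\sigma$ contributes the rank of $Q_j$, where $j$ is its smallest element. Build $\sigma$ by inserting $1,\dots,p$ in turn. The letter $j$ either starts a new cycle or follows one of the $j-1$ earlier letters. It therefore contributes the factor $\operatorname{rank}Q_j+j-1=m+j-\beta'_j$. This gives the stated value of $b$.

Taking the trace of $\mathcal B^*\mathcal B$ gives $\omega\dim W_\beta=b\dim W_\gamma$. By (F6), $\dim W_\beta/\dim W_\gamma=\prod_j(m+j-\beta'_j)/h_j$. Thus $\omega=\prod_jh_j/p!$.
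\end{proof}

\begin{lemma}\label{L-top}
Let $\beta_1=m\ge2$, and let $y_1,\dots,y_m$ belong to the full strip. Then
$$\phi\ge Zw_*,\qquad\text{where }Z=m\prod_{i=1}^m\frac{y_i}{2m-y_i}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{L-wedge} with $p=m$, so that $b=\prod_iy_i/m!$ and $\omega=\prod_jh_j/m!=\prod_i(2m-y_i)/m!$. The map $\eta\mapsto b^{-1/2}\sum_eB(e)\eta\otimes\bar e$ is an equivariant isometry from $W_\gamma$ into $W_\beta\otimes\Sym^m\overline W$. Its image is the constituent indexed by the full strip. Hence there is a unit vector $\eta\in W_\gamma$ with
$$b\,w_*=|\langle B(g)\eta,\xi\rangle|^2 .$$

Take a singular value decomposition $g=\sum_{a=1}^m\sqrt{p_a}\,e_a\otimes g_a$. Here $(e_a)$ is an orthonormal basis of $W$, and the $g_a\in\Sym^{m-1}W$ are unit vectors. By symmetry, the same formula holds with $e_a$ in any position. In this basis, \eqref{phi} reads $\phi=m\sum_ap_a\langle\xi,E_{aa}\xi\rangle$.

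Let $\iota_{ja}$ be the adjoint of wedging with $e_a$ in column $j$, so that $\sum_j\iota_{ja}^*\iota_{ja}=E_{aa}$. Let $B_j(g_a)$ be the wedge operator acting on the other $m-1$ columns. By (F3), $\eta$ lies in the tensor product of $\Lambda^{\beta'_j-1}W$ with the highest constituent of those columns. So Lemma \ref{L-wedge}, applied to $\beta$ without column $j$, gives
$$\|B_j(g_a)\eta\|^2\le\omega_j:=\frac1{(m-1)!}\prod_{i<j}(h_i-1)\prod_{i>j}h_i .$$
By the Cauchy--Schwarz inequality, for every $j$,
$$b\,w_*=\Big|\sum_{a=1}^m\sqrt{p_a}\,\langle B_j(g_a)\eta,\iota_{ja}\xi\rangle\Big|^2\le\omega_j\,m\sum_{a=1}^mp_a\|\iota_{ja}\xi\|^2 .$$
Dividing by $\omega_j$ and summing over $j$, we get $b\,w_*\sum_j1/\omega_j\le\phi$. The sum of the $\omega_j$ telescopes:
$$\sum_j\omega_j=\frac{\prod_ih_i-\prod_i(h_i-1)}{(m-1)!}\le m\,\omega .$$
Therefore $\sum_j1/\omega_j\ge m/\omega$, and $\phi\ge m\,b\,w_*/\omega=Zw_*$.
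\end{proof}

\begin{lemma}\label{L-crit}
Let $m$ be even and let $\theta>0$. The pair $(m,s)$ is admissible if the following two conditions hold.
\begin{enumerate}[label=(\Alph*),nosep]
\item Every strip with $1\le L<m$ satisfies $K-(-1)^LD\ge\theta N$.
\item Every full strip satisfies $K\ge D$ or $K+\theta(Z-N)\ge D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(s)-F(-m)=\sum_Yw_Y(K-(-1)^LD)$. If there is no full strip, or if it satisfies $K\ge D$, then all terms are nonnegative. Otherwise, let $K,D,N$ refer to the full strip. Condition (A), equation \eqref{phi} and Lemma \ref{L-top} give
$$F(s)-F(-m)\ge\theta(\phi-w_*N)+w_*(K-D)\ge w_*\big(\theta(Z-N)+K-D\big)\ge0 .$$
This proves the lemma.
\end{proof}

\subsection{Short rows of even length}

\begin{lemma}\label{L-four}
The pair $(4,9)$ is admissible.
\end{lemma}

\begin{proof}
We use Lemma \ref{L-crit} with $\theta=1/14$. Here $K=\prod_i\big(1+\frac{4+y_i-i}{8+i}\big)$, so $K\ge N/11$ for $L=1,3$. For $L=2$, put $u_i=12+y_i\le19$. Then $90K=u_1u_2\ge19(u_1+u_2-19)=19N$. Since $R_2(4,9)=25/38$, we get
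$$K-D\ge\frac{13}{38}\cdot\frac{19}{90}N=\frac{13}{180}N\ge\frac N{14}.$$
This proves (A). The table below, in which $K$ is rounded down, proves (B) for five shapes.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$\beta$&$(y_1,\dots,y_4)$&$K$&$D$&$N$&$Z$\\\midrule
$(4)$&$(7,6,5,4)$&7.83&15&28&140\\
$(4,1)$&$(7,6,5,3)$&7.34&10&27&84\\
$(4,2)$&$(7,6,4,3)$&6.90&7.5&26&50.4\\
$(4,3)$&$(7,5,4,3)$&6.52&6&25&28\\
$(4,1,1)$&$(7,6,5,2)$&6.85&5&26&$140/3$\\\bottomrule
\end{tabular}
\end{center}
Every other $\beta$ with $\beta_1=4$ contains one of the last two shapes, for which $K\ge D$. Adding a box below the first row lowers one $y_i$, and hence lowers $D/K$. So $K\ge D$ in all remaining cases.
\end{proof}

\begin{lemma}\label{L-even}
The pair $(m,7)$ is admissible for $m=6,8,10,12,14$.
\end{lemma}

\begin{proof}
We use Lemma \ref{L-crit} with $\theta=1/7$. Put $u_i=m+6+y_i$, so that
$$K=\prod_{i=1}^L\frac{u_i}{6+i},\qquad N=\sum_{i=1}^L(u_i-6-i),\qquad u_i\ge\max(13,7+i).$$

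\emph{Condition (A).} For $L=1$, we have $K\ge N/7$. For $L\ge2$, let $K_t$ and $N_t$ be the partial products and sums up to index $t$. Then $56K_2=u_1u_2\ge13(u_1+u_2-13)\ge13N_2$. For $t\ge3$,
$$K_t-K_{t-1}=\frac{K_{t-1}}{6+t}\,(N_t-N_{t-1}),\qquad K_{t-1}\ge\frac{13}7\cdot\frac{6+t}8 .$$
Hence $K\ge\frac{13}{56}N$, which settles odd $L$. For even $L$, we have $2\le L\le m-2$. Note that
$$R_2=\frac{112(2m-3)}{m(3m+4)(3m+5)}<\frac5{13},\qquad R_{m-2}=\frac{\rho_m}{r_{m-1}r_m}\le2.11\cdot\frac{19}{110}<\frac5{13},$$
because $r_{m-1}r_m=\frac{m(m+5)(m-1)(m+6)}{2(2m+7)(2m+6)}$ increases with $m$ and equals $110/19$ at $m=6$. By \eqref{R} and \eqref{convex}, $K-D\ge\frac8{13}K\ge N/7$.

\emph{Condition (B).} We may assume that $\beta$ has fewer than $m$ rows, since otherwise $D=0$. For the full strip, $y_i\ge m+1-i$, and so $N\ge m^2$. Raising one $y_i$ by one multiplies $N$ by at most $1+1/m^2$. It multiplies $K$ by at least $1+1/(3m+5)$, which is larger. So $N/K$ is largest when $y_i=m+1-i$ for all $i$. This gives
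$$K-\frac N7\ge\alpha_mK,\qquad\alpha_m=1-\frac{m^2}7\binom{m+6}m\Big/\binom{2m+6}m .$$
The AM--GM inequality gives $(x+z)^4\ge\frac{256}{27}x^3z$ for $x,z\ge0$. Taking $x=\alpha_mK$ and $z=Z/7$, we see that it suffices to prove
\begin{equation}\label{goal}
\alpha_m^3\,G(\beta)\ge\frac{189}{256},\qquad\text{where }G(\beta)=\frac{K^3Z}{D^4}.
\end{equation}

Up to a factor that depends only on $m$, $G(\beta)$ is the product of the numbers $q(m+j-\beta_j')$, where
$$q(y)=\frac{(m+6+y)^3\,y}{(2m-y)(y-1)^4}.$$
The function $\log q$ is convex on $(1,2m)$, because $\frac4{(y-1)^2}\ge\frac3{(m+6+y)^2}+\frac1{y^2}$. Thus $\delta(c)=\log q(m+c)-\log q(m+c+1)$ is decreasing, and
$$\log G(\beta)=\log G((m))+\sum_{i=2}^{m-1}\sum_{j=1}^{\beta_i}\delta(j-i).$$
The inner sum is a concave function of $\beta_i\in\{0,\dots,m\}$. Its values at the endpoints are $0$ and $\log t_i$, where $t_i=q(m+1-i)/q(2m+1-i)$ increases with $i$. Therefore,
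$$G(\beta)\ge G((m))\prod_{i=2}^{m-1}\min(1,t_i),\qquad G((m))=\frac{m(2m-1)}{(m-1)\,\rho_m^3}.$$
The next table lists the $t_i$ up to the first one that exceeds $1$. All entries are computed from the exact formulas and rounded down.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$m$&$\alpha_m$&$G((m))$&$t_2$&$t_3$&$t_4$&$t_5$\\\midrule
6&0.74&1.85&1.02&&&\\
8&0.91&1.84&0.58&1.42&&\\
10&0.97&3.03&0.40&0.90&1.62&\\
12&0.99&7.14&0.30&0.66&1.11&\\
14&0.99&22.1&0.24&0.51&0.84&1.25\\\bottomrule
\end{tabular}
\end{center}
In every row we get $\alpha_m^3G(\beta)\ge0.749>189/256$, which proves \eqref{goal}.
\end{proof}

Together, Lemmas \ref{L-easy}, \ref{L-four} and \ref{L-even} show that every pair $(m,s)$ listed in Theorem \ref{T-row} is admissible.

\section{The upper bound}\label{upper}

In this section, we turn admissibility into an upper bound for $\imm_\lambda$. Let $H=\C^n$ and $k=n-m$.

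\begin{proof}[Proof of Theorem \ref{T-row}]
Let $\nu\vdash k$ be $\lambda$ with one row of length $m$ deleted. Write $\nu=\mu+\rho$, where $\mu$ consists of the first $m$ columns of $\nu$. Then $\ell(\mu)=s$, $\mu_1\le m$, and $\lambda=\mu^++\rho$ with $\mu^+=(m,\mu_1,\mu_2,\dots)$. By (F3),
$$V_\nu\otimes\Sym^mH\subseteq(V_\mu\otimes\Sym^mH)\otimes V_\rho .$$
Let $\Omega(u)$ act on the factor $V_\mu\otimes\Sym^mH$ of the larger space. Let $Q$ be the compression of $\Omega(s)-\Omega(-m)$ to the smaller space. It commutes with $U(H)$. So it acts by a real scalar $q_\kappa$ on each constituent $V_\kappa$, where $\kappa/\nu$ is a horizontal strip of $m$ boxes. All sums below run over these $\kappa$, which dominate $\lambda$ by \eqref{lowest}.

\emph{Step 1: $q_\kappa\ge0$ for $\kappa\ne\lambda$, and one of these numbers is positive.} By Lemma \ref{L-add}, $\Omega(s)$ is positive semidefinite, and $\Omega(-m)$ is self-adjoint with range in $V_{\mu^+}\otimes V_\rho$. By (F3), all constituents of this range are dominated by $\lambda$. Hence $\Omega(-m)$ annihilates $V_\kappa$ for $\kappa\ne\lambda$, and $q_\kappa\ge0$. For $\kappa=\nu+(m)$, the highest weight vector lies in $V_{\mu+(m)}\otimes V_\rho$, where $\Omega(s)$ is a positive scalar. So this $q_\kappa$ is positive.

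\emph{Step 2: $Q$ is nonnegative on the relevant product vectors.} Let $W\subseteq H$ have dimension $m$, and let $\xi\in V_\nu$ and $g\in\Sym^mW$. Let $U(W)$ act on the first factor of $V_\mu\otimes V_\rho$. By (F4), this space is an orthogonal sum of modules $W_\beta$ with $\beta_1\le m$. Lemma \ref{L-restrict} and the admissibility of $(m,s)$ give
\begin{equation}\label{pos}
\langle\xi\otimes g,Q\,\xi\otimes g\rangle\ge0 .
\end{equation}
Equality holds if $\xi$ is fixed by the action of $U(W)$ on $V_\nu$. Indeed, the weights of $V_\mu$ and $V_\rho$ have nonnegative coordinates, so such a $\xi$ only has components with $\beta=\emptyset$. For these, $F(u)$ does not depend on $u$.

\emph{Step 3: averaging.} Let $P=P_\nu\otimes P_{(m)}\in\C[S_k\times S_m]$. By (F1), $PH^{\otimes n}$ is an orthogonal sum of $d_\nu$ copies of $V_\nu\otimes\Sym^mH$. The element $x=\sum_\kappa q_\kappa P_\kappa P$ acts as $Q$ on each copy. For $\pi\in S_n$, the last $m$ factors of $\pi v$ lie in some subspace $W$ of dimension $m$. So the component of $P\pi v$ in each copy has the form $\xi\otimes g$ of Step 2, and $\langle\pi v,x\,\pi v\rangle\ge0$. By the Pieri rule, $\chi_\kappa(P)=d_\nu$. Therefore \eqref{avg} gives
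\begin{equation}\label{final}
\sum_\kappa q_\kappa d_\kappa\imm_\kappa(A)\ge0 .
\end{equation}
If $A$ is the identity matrix, the first $k$ factors of $\pi v$ are orthogonal to $W$, so equality holds in \eqref{pos} and in \eqref{final}. All normalized immanants of the identity equal $1$. Hence $-q_\lambda d_\lambda=\sum_{\kappa\ne\lambda}q_\kappa d_\kappa$, which is positive by Step 1. Dividing \eqref{final} by this number proves the theorem.
\end{proof}

\begin{example}
Let $\lambda=(m,p^s)$ with $m\ge p$ and $(m,s)$ admissible. Then $\rho=\emptyset$, and Lemma \ref{L-add} shows that only one $q_\kappa$ is positive. We get $\imm_{(m,p^s)}\le\imm_{(m+p,\,p^{s-1})}$. Pate \cite{Pate99} proved this for fixed $s$ and $m-p$, and all sufficiently large $p$. In particular,
$$\imm_{(3^5)}\le\imm_{(6,3,3,3)}\le\imm_{(9,3,3)}\le\imm_{(12,3)}\le\per .$$
The inequality $\imm_{(3^5)}\le\per$ was obtained in \cite{Li} from a certificate with $125$ terms.
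\end{example}

Rows of length at most $2$ can be discarded altogether, as in Pate's families \cite{Pate98,Pate99}.

\begin{lemma}\label{L-tail}
Let $\lambda$ be obtained from a nonempty partition $\nu$ by inserting a row of length $m\le2$. If \eqref{lieb} holds for $\nu$ and all matrices, then the same is true for $\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-easy}, $F(-m)\le1$. So the preceding proof works with the identity operator in place of $\Omega(s)$. In that case $q_\kappa=1$ for all $\kappa\ne\lambda$, and \eqref{final} becomes
$$\imm_\lambda(A)\le\frac{\sum_\kappa d_\kappa\imm_\kappa(A)}{\sum_\kappa d_\kappa},$$
where the sums include $\kappa=\lambda$. By \eqref{avg} with $x=P$, and by \eqref{norm}, the right side is a constant multiple of the average of $\imm_\nu(A_T)\per A_{T^c}$ over all $T\subseteq[n]$ of size $k$. Taking $A$ to be the identity shows that the constant is $1$. The hypothesis and Lemma \ref{L-block} finish the proof.
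\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $\mathcal U$ be a nonempty set of partitions of $n$ that is closed under moving up in the dominance order. Suppose that Theorem \ref{T-row} applies to every member of $\mathcal U$ other than $(n)$. Since $\imm_{(n)}=\per$, downward induction shows that \eqref{lieb} holds on $\mathcal U$.

For (a), let $\mathcal U$ consist of all partitions of $n\le43$, and let $m$ be the smallest part of $\lambda\ne(n)$.
\begin{enumerate}[nosep]
\item If $\ell(\lambda)\le8$, then $s\le7$.
\item If $9\le\ell(\lambda)\le10$, then $m\le4$ and $s\le9$.
\item If $11\le\ell(\lambda)\le14$, then $m\le3$ and $s\le13$.
\item If $\ell(\lambda)\ge15$, then $m\le2$.
\end{enumerate}
Theorem \ref{T-row} applies in each case.

For (b), take $\mathcal U=\{\lambda:\ell(\lambda)\le8\}$ and use case (i). Then add the parts equal to $1$ or $2$ one at a time, using Lemma \ref{L-tail}.

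For (c), recall that $\imm_\lambda(A)=0\le\per A$ when $\ell(\lambda)$ exceeds the rank. So the first statement follows from (b). If $n$ is odd, every partition of $n$ has an odd part, and case (ii) applies on $\mathcal U=\{\lambda:\ell(\lambda)\le9\}$.

For (d), take $\mathcal U=\{\lambda:\lambda_1\ge8(\ell(\lambda)-2)\}$ and use case (iv) with $m=\lambda_1$.
\end{proof}

\section{The cofactor inequality}\label{cof}

In this section, we prove Theorem \ref{T-pate}. We identify symmetric tensors with polynomials. Distinct monomials are orthogonal, and $\|x_1^{k_1}\cdots x_n^{k_n}\|^2=k_1!\cdots k_n!$. With this convention, the inner product of two products of equally many linear forms is the permanent of the matrix of inner products of their factors.

\begin{lemma}\label{L-hardy}
Let $x,y$ be two of the variables and let $p,q\ge0$. Every polynomial $h$ satisfies
$$\|(px^2-qy^2)h\|^2\ge2pq\,\big(\|xh\|^2+\|yh\|^2\big).$$
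\end{lemma}

\begin{proof}
Both sides are additive over the monomials in the other variables and over the total degree in $x,y$. So we may assume that $h=\sum_{j=0}^Nh_jx^jy^i/\sqrt{j!\,i!}$, where $i$ always stands for $N-j$. The right side is $2pq(N+2)\sum_j|h_j|^2$. The left side is
$$\sum_{j=0}^N\big(p^2(j+1)(j+2)+q^2(i+1)(i+2)\big)|h_j|^2-2pq\sum_{j=0}^{N-2}\sqrt{(j+1)(j+2)\,i(i-1)}\;\mathrm{Re}\,\overline{h_j}h_{j+2}.$$
By the AM--GM inequality,
$$2pq\sqrt{(j+1)(j+2)\,i(i-1)}\;|h_jh_{j+2}|\le q^2i^2\,\frac{j+1}{j+2}\,|h_j|^2+p^2(j+2)^2\,\frac{i-1}i\,|h_{j+2}|^2 .$$
Hence the left side is at least $\sum_j(p^2b_j+q^2b'_j)|h_j|^2$, where
$$b_j=(j+2)+2j+\frac{j^2}{i+2},\qquad b'_j=\frac{i^2}{j+2}+2i+(i+2).$$
It suffices to show that $b_jb'_j\ge(N+2)^2$. If $ij\ge1$, the Cauchy--Schwarz inequality gives $\sqrt{b_jb_j'}\ge i+2\sqrt{ij}+j\ge N+2$. If $ij=0$, then $b_jb'_j=N^2+6N+4$.
\end{proof}

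\begin{proof}[Proof of Theorem \ref{T-pate}]
Write $A$ as the Gram matrix of linear forms $z_1,\dots,z_n$. Multiplying $z_1$ or $z_2$ by a scalar $c$ multiplies both sides by $|c|^2$. So we may assume that $z_1,z_2$ are unit vectors and that $a_{12}\ge0$. In suitable orthonormal coordinates,
$$z_1=\sqrt p\,x+\sqrt q\,y,\qquad z_2=\sqrt p\,x-\sqrt q\,y,\qquad p+q=1,\qquad a_{12}=p-q .$$
Let $h=z_3\cdots z_n$. The left side of the inequality equals
$$\|z_1h\|^2+\|z_2h\|^2-2(p-q)\,\mathrm{Re}\,\langle z_1h,z_2h\rangle=4pq\,\big(\|xh\|^2+\|yh\|^2\big).$$
Since $\per A=\|(px^2-qy^2)h\|^2$, Lemma \ref{L-hardy} completes the proof.
\end{proof}

\end{document}
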